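\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}

\title{On cubic vertices for one massless and two massive fields in $d=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Khabarov and Zinoviev showed that the gravitational vertices of massive
spin 3/2 can be made abelian by field redefinitions, and that two of
them are not equivalent to trivially gauge invariant ones. We solve the
same classification problem for a massless field of any spin
$\ell\ge1$ and two massive fields of any spins $s_1,s_2$, bosonic or
fermionic, in $AdS_4$, $dS_4$ and flat space. We impose neither parity
nor a bound on the number of derivatives.

The vertices are counted by the multipoles
$j=|s_1-s_2|,\dots,s_1+s_2$. Each $j\ge\ell$ gives two trivially gauge
invariant vertices for all masses. In $(A)dS_4$ each $j<\ell$ gives one
abelian vertex if $E_1-E_2$ or $E_1+E_2-3$ belongs to
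$\{-j,\dots,j\}$, where $E_{1,2}$ are the lowest energies, and none
otherwise. In particular, a massive field of any spin $s>0$ has exactly
$4s$ gravitational vertices in $(A)dS_4$, and exactly two remain
modulo the trivially gauge invariant ones. We give these two in closed
form. In flat space there is a third.
\end{abstract}

\section{Introduction}

Stueckelberg fields give massive higher spins a frame-like gauge
invariant description \cite{Zin08,PV10,KhZ19}, to which the
Fradkin-Vasiliev formalism \cite{FV87} can be applied. They also bring
many field redefinitions. If all fields are massive, these suffice to
make any vertex trivially gauge invariant\footnote{A vertex is called
trivially gauge invariant if it is built from gauge invariant objects
of the free theory. It is called abelian if the corrections to the
gauge transformations leave the gauge algebra undeformed at this
order.} \cite{BDGT18}. Khabarov and Zinoviev \cite{KhZ21} found that a
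massless field changes this. For the gravitational interaction of
massive spin 3/2 the vertex can still be made abelian, but two abelian
vertices cannot be reduced further. The same number appeared for
massive spin 2 \cite{KhZ21b}, and examples with a photon or a gravitino
are given in \cite{Zin24,Zin25}. These calculations go case by case,
and the review \cite{Zin24} leaves the reduction to abelian form
unproven for general spins. Minimal gravitational vertices have since
been constructed for all spins \cite{Zin26}.

In flat space the light-cone vertices \cite{Met05,Met22} and the
three-point amplitudes \cite{AHH} are classified. Covariant couplings
to the Yang-Mills field and the graviton were recently listed by
Delplanque \cite{Del26} in the chiral description \cite{OS22}. In
$(A)dS$ the closest work is that of Joung, Lopez and Taronna
\cite{JLT12a,JLT12b,JT13}. They solved for the transverse traceless
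parts of parity even bosonic vertices in general dimension, and found
that deformations of the gauge transformations require integer spaced
mass parameters. For generic dimensions the corresponding conformal
correlators are counted in \cite{KSD}. To our knowledge there has been
no exact count in $(A)dS_4$ that covers fermions, parity odd vertices
and all special values of the masses. Here we give such a count.

Let us fix the problem. A vertex is a Lorentz invariant expression with
constant coefficients and finitely many covariant derivatives, linear
in each of the three fields, whose gauge variations vanish on-shell up
to a total derivative. The inverse background frame is allowed. We
write ${\cal L}\simeq{\cal L}'$, and identify the two vertices, if they
differ by the divergence of a covariant expression and by terms
vanishing on-shell, that is, by a field redefinition. We count over
$\mathbb C$. When reality conditions are imposed, the number of real
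vertices is the same.

Let the massless field have spin $\ell\ge1$ and the massive ones spins
$s_1,s_2$. Vertices can exist only for integer $\ell+s_1+s_2$. In
$(A)dS_4$ we label the masses by $\nu_i=E_i-3/2$, defined up to sign,
and exclude only the degenerate values (\ref{massive}) below. Put
$$
{\cal J}=\{|s_1-s_2|,\dots,s_1+s_2\},\qquad
{\cal J}_0=\{j\in{\cal J}:\ j\le\ell-1\}.
$$
Our results form three statements. First, every vertex is equivalent to
an abelian one. Second, for all masses and any cosmological constant
the number of independent trivially gauge invariant vertices is
\begin{equation}\label{Nt}
N_t=2\,\#\{j\in{\cal J}:\ j\ge\ell\}.
\end{equation}
Third, the number of vertices modulo these is
\begin{align}
(A)dS_4:\quad N_a&=\#\{j\in{\cal J}_0:\ \nu_1-\nu_2\ \text{or}\
\nu_1+\nu_2\in\{-j,-j+1,\dots,j\}\},\label{Na}\\
\text{flat}:\quad N_a&=\delta_{m_1,m_2}\sum_{j\in{\cal J}_0}
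(2-\delta_{j,0}).\label{Nf}
\end{align}
Note that a multipole for which both conditions in (\ref{Na}) hold
still contributes only once.

The proof uses three known ideas: the chiral variable of \cite{OS22},
the restriction of gauge deformations to Killing parameters
\cite{BBH,JT13}, and tensor products with finite dimensional
representations, which also underlie the weight shifting operators of
\cite{KKS}.

Section 2 collects the free field data. Sections 3 and 4 treat the
gauge symmetries of the massive and massless fields. They prove the
first statement and reduce the third to the kernel of a finite matrix.
Section 5 derives (\ref{Nt})--(\ref{Nf}), and section 6 returns to
gravity.

\section{Kinematics}

A symmetric multispinor with $2j_1$ undotted and $2j_2$ dotted indices
is said to have type $(j_1,j_2)$, and $[j]$ denotes the spin $j$
representation of $sl(2)$. The background derivative obeys
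\begin{equation}\label{comm}
[D_a,D_b]=\kappa M_{ab},\qquad (M_{ab}v)_c=g_{ac}v_b-g_{bc}v_a,
\end{equation}
with $\kappa<0$ in $AdS_4$ and $\kappa>0$ in $dS_4$. The operators
$D_a$ and $M_{ab}$ make the local expressions in the fields a module
over the isometry algebra. For $\kappa\ne0$ its complexification is
$so(5,\mathbb C)$, and on type $(j_1,j_2)$ the Casimir operator is
\begin{equation}\label{cas}
C=-\kappa^{-1}D^2+2j_1(j_1+1)+2j_2(j_2+1).
\end{equation}

\subsection{Massless spin $\ell$}

The field is a set of one-forms $\Omega^A$, where $A$ runs over
$\alpha(a)\dot\alpha(b)$ with $a+b=2\ell-2$. Its gauge transformations
and curvatures are
$$
\delta\Omega=\hat D\eta,\qquad {\cal R}=\hat D\Omega,
$$
where $\hat D$ is a flat connection. We call $\eta$ a Killing parameter
if $\hat D\eta=0$. In terms of polynomials $\eta_{a,b}(y,\bar y)$ of
degrees $a$ and $b$ this condition reads
\begin{equation}\label{kill}
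D_{\alpha\dot\alpha}\eta_{a,b}
=c^+_b\,y_\alpha\bar\partial_{\dot\alpha}\eta_{a-1,b+1}
+c^-_b\,\bar y_{\dot\alpha}\partial_\alpha\eta_{a+1,b-1}.
\end{equation}
For $\kappa\ne0$ all $c^\pm_b$ are non-zero, and the Killing parameters
form the symmetric power ${\rm Sym}^{2\ell-2}\mathbb C^4$ of the spinor
representation. In flat space $c_b^+\ne0$ exactly for $b\ge a$, and
$c_b^-\ne0$ exactly for $a\ge b$.

By the on-shell theorem (see \cite{BUV,Zin24}), the components of
$\cal R$ and of its derivatives reduce on-shell to the independent
zero-forms
\begin{equation}\label{weyl}
W^{\alpha(2\ell+r)\dot\alpha(r)},\qquad
\bar W^{\alpha(r)\dot\alpha(2\ell+r)},\qquad r\ge0.
\end{equation}
These are the symmetrized derivatives of the two Weyl tensors. As usual,
extra fields are expressed through the physical ones by their
constraints.

\subsection{Massive spin $s$}

We need the following facts from \cite{PV10,KhZ19}. Every one-form
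$\Phi$ has a Stueckelberg partner $\phi$, which can be normalized so
that
\begin{equation}\label{stu}
\delta\phi=\xi,\qquad {\cal C}=D\phi-\Phi+e\phi,\qquad
\delta{\cal C}=0.
\end{equation}
On-shell, the linear gauge invariant expressions form a space $\cal Y$
that contains exactly one multispinor of each type with
\begin{equation}\label{types}
|j_1-j_2|\le s\le j_1+j_2,\qquad j_1+j_2-s\in\mathbb Z.
\end{equation}
All of them are derivatives of the lowest ones $Y_r$, which have
$j_1+j_2=s$ and $j_1-j_2=r$. On $\cal Y$ we have
$C=\nu^2-9/4+s(s+1)$, or $D^2=m^2$ in flat space.

Let us show that one of these zero-forms suffices. By (\ref{types})
each $Y_r$ is divergence free, and its curls are multiples of
$Y_{r\pm1}$. Contracting two derivatives over their dotted indices and
using (\ref{comm}), one finds that the double curl
$Y_r\to Y_{r-1}\to Y_r$ is a non-zero multiple of $D^2-2\kappa(j_1+1)$.
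By (\ref{cas}) this equals $-\kappa[\nu^2-(r-1/2)^2]$ on $Y_r$.
Accordingly, we call the field massive if
\begin{equation}\label{massive}
\nu^2\ne(r-1/2)^2\quad\text{for}\quad r=s,s-1,\dots,1-s,
\end{equation}
or $m\ne0$ in flat space. This excludes the massless and partially
massless points, and $\nu=0$ for fermions. Then all of $\cal Y$ is
generated by $Y\equiv Y_s=Y^{\alpha(2s)}$, which obeys
\begin{equation}\label{KG}
(D^2-\mu)Y=0,\qquad \mu=-\kappa\,[\nu^2-9/4-s(s+1)],
\end{equation}
with $\mu=m^2$ in flat space.

Modulo (\ref{KG}), the derivatives of $Y$ are spanned by the symmetrized
traceless ones $D^bY$, of type $(b/2,b/2)\otimes(s,0)$. Together these
contain each type (\ref{types}) exactly once. Thus {\it $Y$ obeys no
relations other than (\ref{KG}) and its derivatives}, and the $D^bY$
form a basis of $\cal Y$. Since $Y$ is a local expression in the
original fields, this does not restrict the vertices or their parity.

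\section{Deformations for the massive fields}

We begin with the Stueckelberg symmetries, following the argument of
\cite{BDGT18}. By (\ref{stu}) the change of variables
$(\Phi,\phi)\to({\cal C},\phi)$ is local and invertible. The on-shell
conditions are gauge invariant, so they involve $\cal C$ only and leave
$\phi$ arbitrary. A vertex is linear in the first massive field, hence
on-shell
$$
{\cal L}={\cal L}'(Y_1)+{\cal L}''(\phi_1).
$$
Its variation is ${\cal L}''(\xi_1)$. Gauge invariance means
${\cal L}''(\xi_1)\simeq0$ for arbitrary $\xi_1$, and substituting
$\phi_1$ for $\xi_1$ gives ${\cal L}''(\phi_1)\simeq0$. The same holds
for the second field. Thus we may assume that the massive fields enter
only through $Y_1$ and $Y_2$. No equivalences are lost, since one can
put $\phi_i=0$ in any of them.

Next we integrate by parts to remove all derivatives from $Y_1$:
\begin{equation}\label{YT}
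{\cal L}\simeq Y_1\cdot T\equiv Y_{1\,\alpha(2s_1)}T^{\alpha(2s_1)}.
\end{equation}
For unconstrained $Y_1$, the multispinor $T$ is the Euler-Lagrange
derivative of $\cal L$, so it vanishes exactly for total derivatives.
The only constraint on $Y_1$ is $KY_1=0$, where
$$
K=D^2-\mu_1
$$
is self-adjoint. Therefore, with the other two fields on-shell,
\begin{equation}\label{triv}
Y_1\cdot T\simeq0\quad\Longleftrightarrow\quad T=KT'\ \text{for some local }T'.
\end{equation}
The same criterion applies when the massless field is replaced by its
gauge parameter.

\section{Deformations for the massless field}

Consider four spaces of linear local expressions:
\begin{itemize}
\item $\cal U$, built from $\Omega$ and its derivatives, on-shell;
\item ${\cal W}\subset{\cal U}$, spanned by the zero-forms (\ref{weyl});
\item $\cal P$, built from an arbitrary $\eta$ and its derivatives;
\item $\cal F$, the same for a Killing parameter, spanned by the $\eta^A$.
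\end{itemize}
Gauge variation and restriction to Killing parameters give a sequence
\begin{equation}\label{seq}
0\to{\cal W}\to{\cal U}\xrightarrow{\ \delta\ }{\cal P}\to{\cal F}\to0 .
\end{equation}
It is exact. Indeed, commuting derivatives, we can write any element of
$\cal U$ as a combination of the symmetrized derivatives
$D_{(a_1}\cdots D_{a_k}\Omega_{b)}$ and of derivatives of $\cal R$. The
latter lie in $\cal W$. The variations of the former begin with
$D_{(a_1}\cdots D_{a_k}D_{b)}\eta$. So they are independent, and
together with the undifferentiated $\eta^A$ they form a basis of
$\cal P$.

For each of these spaces $\cal Z$, let $\tilde{\cal Z}$ be the space of
covariant multispinors of type $(s_1,0)$ built from
${\cal Z}\otimes{\cal Y}_2$. Lorentz representations are completely
reducible, so (\ref{seq}) stays exact with tildes. All its maps commute
with $K$. Moreover, $K$ is injective on $\tilde{\cal P}$, because it
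multiplies the symbol of the highest derivative of the unconstrained
$\eta$ by $p^2$.

By (\ref{triv}), a vertex is an element $T\in\tilde{\cal U}$, defined
modulo $K\tilde{\cal U}$, such that
\begin{equation}\label{inv}
\delta T=KX,\qquad X\in\tilde{\cal P}.
\end{equation}
This $X$ is unique. Let $\bar X\in\tilde{\cal F}$ be its restriction to
Killing parameters. Then (\ref{inv}) gives
\begin{equation}\label{ker}
K\bar X=0 .
\end{equation}
If $T=KT'$, then $X=\delta T'$ and $\bar X=0$. So $\bar X$ depends only
on the equivalence class of the vertex. It remains to find the kernel
and the image of the map $T\mapsto\bar X$.

\medskip\noindent
{\bf Kernel} For $T\in\tilde{\cal W}$ we have $X=0$. Conversely, let
$\bar X=0$. By exactness $X=\delta T'$, hence $\delta(T-KT')=0$ and
$T-KT'\in\tilde{\cal W}$. So the kernel consists of the trivially gauge
invariant vertices. If such a vertex has the form $T=KT'$ with
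$T'\in\tilde{\cal U}$, then $K\delta T'=0$. This forces $\delta T'=0$,
that is, $T'\in\tilde{\cal W}$. The kernel is therefore
$\tilde{\cal W}/K\tilde{\cal W}$.

\medskip\noindent
{\bf Image} Let $\bar X=\eta^AX_A$ be any solution of (\ref{ker}), and
take the same expression $X=\eta^AX_A$ for arbitrary $\eta$. With
$\hat D$ acting on $X_A$ in the dual representation, (\ref{ker}) gives
$$
KX=2(\hat D_a\eta)^A(\hat D^aX)_A+(\hat D^a\hat D_a\eta)^AX_A .
$$
The right-hand side is the variation of
$T=2\Omega^A_a(\hat D^aX)_A+(\hat D^a\Omega_a)^AX_A$. Integrating by
parts we obtain the vertex
\begin{equation}\label{vertex}
{\cal L}=\Omega^A_aJ^a_A,\qquad
J^a_A=Y_1\cdot(\hat D^aX)_A-D^aY_1\cdot X_A .
\end{equation}
In practice one takes the current
$Y_1\cdot D^a\bar X-D^aY_1\cdot\bar X$, eliminates the derivatives of
$\eta$ by (\ref{kill}), and replaces $\eta^A$ by $\Omega^A_a$.

The current $J$ is gauge invariant. Off-shell, the variation
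$-\eta^A(\hat D_aJ^a)_A$ of (\ref{vertex}) is a sum of terms, each
containing a free equation of one massive field and a gauge invariant
object of the other. It is compensated by corrections to the
transformations of the massive fields which depend only on $\eta$ and
on gauge invariant objects. Such corrections do not contribute to the
commutators at this order, so (\ref{vertex}) is abelian.

Thus every vertex is equivalent to the sum of a vertex (\ref{vertex})
and a trivially gauge invariant one. This proves the first statement
and gives
\begin{equation}\label{count}
N_t=\dim\tilde{\cal W}/K\tilde{\cal W},\qquad
N_a=\dim\ker K|_{\tilde{\cal F}} .
\end{equation}

\section{Abelian vertices}

We now evaluate the two numbers (\ref{count}).

\medskip\noindent
{\bf Trivially gauge invariant vertices} Filter $\tilde{\cal W}$ by the
total number of derivatives. At leading order the derivatives of the
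Weyl tensor and of $Y_2$ become commuting null vectors
$u_\alpha\bar u_{\dot\alpha}$ and $z_\alpha\bar z_{\dot\alpha}$. All
dotted indices must be contracted, so the leading terms are
$$
(\bar u\bar z)^r f(u,z),\qquad \deg_uf=r\pm2\ell,\qquad \deg_zf=r .
$$
Here the two signs refer to $W$ and $\bar W$, and $f$ is coupled with
$Y_2$ to total spin $s_1$.

At leading order $K$ multiplies by a non-zero multiple of
$(uz)(\bar u\bar z)$, whatever the masses and $\kappa$. This is
injective, so the leading terms of $K\tilde{\cal W}$ are exactly the
multiples of that factor. Modulo $(uz)$ only the totally symmetric part
of $f$ survives, and it has spin $j=r\pm\ell$. For either sign every
$j\ge\ell$ occurs once, and it can be coupled with $s_2$ to $s_1$
precisely when $j\in\cal J$. This proves (\ref{Nt}). A basis is
\begin{equation}\label{tv}
W^{\alpha(j+\ell)\dot\alpha(j-\ell)}
\big(Y_1D^{j-\ell}Y_2\big)_{\alpha(j+\ell)\dot\alpha(j-\ell)},\qquad
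\bar W^{\alpha(j-\ell)\dot\alpha(j+\ell)}
\big(Y_1D^{j+\ell}Y_2\big)_{\alpha(j-\ell)\dot\alpha(j+\ell)},
\end{equation}
where the indices of $Y_1$ and $Y_2$ are first combined into spin $j$.

\medskip\noindent
{\bf The matrix $K$} In an element of $\tilde{\cal F}$ the $b$ dotted
indices of $\eta_{a,b}$ must be contracted with those of $D^bY_2$. The
$a$ undotted indices of $\eta$ and the $b$ undotted indices of the
derivatives combine into a spin $j$ with $|a-b|/2\le j\le\ell-1$. This
spin must then be coupled with $s_2$ to $s_1$. So $\tilde{\cal F}$ has
the basis
$$
e_{j,q},\qquad j\in{\cal J}_0,\qquad q=\frac{b-a}{2}=-j,\dots,j .
$$
In
$$
D^2(\eta^AX_A)=(D^2\eta^A)X_A+\eta^AD^2X_A+2D^a\eta^AD_aX_A
$$
the first two terms preserve $q$, while by (\ref{kill}) the last
changes it by $\pm1$.

The part that raises $q$ only adds a symmetrized derivative to $Y_2$,
so it involves no commutators and no masses. To compute it, represent
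the derivatives by $z\bar z$ and write an element of $\tilde{\cal F}$ as
$f(\partial_y,z)\,\eta_{a,b}(y,\bar z)Y_2$, where $f(u,z)$ has degrees
$a$ and $b$. Equation (\ref{kill}) gives
$$
z^\alpha\bar z^{\dot\alpha}D_{\alpha\dot\alpha}\eta_{a,b}(y,\bar z)
=\pm(b+1)\,c_b^+\,(zy)\,\eta_{a-1,b+1}(y,\bar z).
$$
Hence the raising part acts on $f$ as a multiple of
$c_b^+\,z^\alpha\partial/\partial u^\alpha$.

The polynomials of degree $2\ell-2$ in two spinors decompose as
$\bigoplus_{j\le\ell-1}[j]\otimes[j]$. The first factor carries the
Lorentz spin, and the second the $sl(2)$ that mixes $u$ and $z$, whose
raising operator is $z^\alpha\partial/\partial u^\alpha$. Therefore, if
$c_b^+\ne0$, the raising part sends $e_{j,q}$ to a non-zero multiple of
$e_{j,q+1}$ for $q<j$, and annihilates $e_{j,j}$.

\medskip\noindent
{\bf Flat space} Here $D^2\eta=0$, since $D^2$ preserves the type while
(\ref{kill}) increases $|a-b|$. So $K=m_2^2-m_1^2+B$, where $B$ is the
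cross term. It increases $|q|$ and is nilpotent, hence $N_a=0$ for
$m_1\ne m_2$.

The derivatives of $Y_2$ now form a commuting vector $p$ with
$p^2=m_2^2\ne0$, and we may use it to convert the dotted indices of
$\eta$ into undotted ones. The two terms of (\ref{kill}) then become the
raising and lowering operators of the $sl(2)$ above. So $B$ preserves
$j$, and with non-zero coefficients it maps
$$
e_{j,q}\to e_{j,q+1}\ \ (q>0),\qquad
e_{j,q}\to e_{j,q-1}\ \ (q<0),\qquad
e_{j,0}\to e_{j,1},\ e_{j,-1},
$$
where $e_{j,\pm(j+1)}=0$. The images of the $e_{j,q}$ with $|q|<j$ are
independent. The kernel is thus spanned by the $e_{j,\pm j}$, which
proves (\ref{Nf}).

For equal masses $N_t+N_a=2|{\cal J}|-\delta_{s_1,s_2}$, while the
number of amplitudes is $2|{\cal J}|$ \cite{AHH}. The single missing
vertex has $j=0$, as expected for a magnetic charge.

\medskip\noindent
{\bf $(A)dS_4$} By (\ref{cas}) and (\ref{KG}),
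$$
K=-\kappa(A-\nu_1^2),\qquad A=C-s_1(s_1+1)+9/4 .
$$
The matrix of $A$ in the basis $e_{j,q}$ is independent of $\nu_1$ and
polynomial in $\nu_2$. It is not always diagonalizable, so its spectrum
alone does not determine $N_a$. We bound the kernel from both sides.

Write $A=A_++A_0+A_-$ according to the change in $q$. We have shown that
$A_+$ has one Jordan block of size $2j+1$ for each $j\in{\cal J}_0$. A
rescaling of the basis turns $tA$ into $A_++tA_0+t^2A_-$. So for any
monic polynomial $Q$ of degree $d$, the matrix $t^dQ(A)$ is conjugate
to one that tends to $A_+^d$ as $t\to0$. The rank cannot increase in
the limit, hence
\begin{equation}\label{upper}
\dim\ker Q(A)\le\dim\ker A_+^d=\sum_{j\in{\cal J}_0}\min(d,2j+1).
\end{equation}

For the opposite bound we use the principal series $I(\nu,s)$ of
$Spin(4,1)$, induced from the spin $s$ representation of $SU(2)$ and
the dilatation weight $3/2+\nu$. We regard it as a module over
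$so(5,\mathbb C)$ and need three standard facts \cite{Knapp}.
\begin{itemize}
\item $I(\nu,s)$ contains each type (\ref{types}) once and no others,
and has $C=\nu^2-9/4+s(s+1)$.
\item It is irreducible for imaginary $\nu\ne0$ (Bruhat's theorem).
\item For a finite dimensional module $\cal F$, the product
${\cal F}\otimes I(\nu,s)$ is induced from ${\cal F}\otimes[s]$. So it
has a filtration whose quotients are the sums of $I(\nu+k,s')$ over
$[s']\subset{\cal F}_k\otimes[s]$, where ${\cal F}_k$ is the subspace
of dilatation weight $k$.
\end{itemize}

Let $\nu_2\ne0$ be imaginary. The module ${\cal Y}_2$ is generated by a
multispinor of type $(s_2,0)$ subject only to the value of $C$. So it
has a non-zero map to $I(\nu_2,s_2)$. This map is onto by
irreducibility, and comparing types shows that it is an isomorphism.
Further, $\mathbb C^4$ consists of two doublets of weights $\pm1/2$, so
$$
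{\cal F}_k=\Big[\frac{\ell-1+k}{2}\Big]\otimes
\Big[\frac{\ell-1-k}{2}\Big]=\bigoplus_{j=|k|}^{\ell-1}[j],
\qquad k\in\ell+\mathbb Z .
$$
The type $(s_1,0)$ occurs in $I(\nu,s')$ only for $s'=s_1$, and then
once. Hence $A$ is block triangular, with scalar diagonal blocks
$(\nu_2+k)^2$ of sizes
$$
n_k=\#\{j\in{\cal J}_0:\ j\ge|k|\}.
$$
These eigenvalues are distinct, so $A$ is diagonalizable. For any
finite set $S\subset\ell+\mathbb Z$ we get
\begin{equation}\label{lower}
\dim\ker\prod_{k\in S}\big(A-(\nu_2+k)^2\big)\ge\sum_{k\in S}n_k .
\end{equation}
This inequality says that certain minors vanish. They are polynomials
in $\nu_2$, so (\ref{lower}) holds for {\it all} $\nu_2$.

Now let $k_0$ be the smallest $|k|$ such that $k\in\ell+\mathbb Z$ and
$\nu_1^2=(\nu_2+k)^2$. If there is no such $k$, put $k_0=\ell$. Taking
for $S$ that single value of $k$ gives $N_a\ge n_{k_0}$, which is
trivially true in the second case since $n_\ell=0$. If $k_0=0$, the
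reverse inequality is (\ref{upper}) with $d=1$.

If $k_0>0$, take $S=\{k:|k|<k_0\}$ and
$\Pi(x)=\prod_{k\in S}(x-(\nu_2+k)^2)$. This polynomial has degree
$2k_0-1$, and $\Pi(\nu_1^2)\ne0$ by the choice of $k_0$. So the kernel
of $(A-\nu_1^2)\Pi(A)$ is the direct sum of the kernels of the two
factors. Applying (\ref{upper}) to the product and (\ref{lower}) to
$\Pi(A)$ we obtain
$$
N_a\le\sum_{j\in{\cal J}_0}
\big[\min(2k_0,2j+1)-\min(2k_0-1,2j+1)\big]=n_{k_0}.
$$
Thus $N_a=n_{k_0}$ in all cases, which is (\ref{Na}).

For example, a photon has one such vertex when the spins and masses are
equal, and none otherwise. A gravitino has one when $|s_1-s_2|=1/2$ and
$\nu_1-\nu_2$ or $\nu_1+\nu_2$ equals $\pm1/2$. This is the mass
splitting of $AdS_4$ supermultiplets.

\medskip\noindent
{\bf Identical fields} Let $s_1=s_2$ and $\mu_1=\mu_2$. The vertices of
a single self-conjugate field are those even under
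$Y_1\leftrightarrow Y_2$. We claim that this exchange acts on all
vertices as $(-1)^\ell$. Since it is an involution, it suffices to
check leading terms. Note that the spin $j$ part of the product
$Y_1Y_2$ has symmetry $(-1)^j$, statistics included.

In (\ref{tv}), moving the $j\mp\ell$ derivatives to the other massive
field gives the sign $(-1)^{j\mp\ell}$. Derivatives falling on the Weyl
tensor do not contribute at leading order, because
$(\bar u\bar u)=0$. The total sign is $(-1)^\ell$.

For the remaining vertices take both $Y_i$ off-shell. Up to a total
derivative,
$$
\delta{\cal L}=KY_1\cdot{\sf X}Y_2+{\sf X}'Y_1\cdot KY_2 ,
$$
where the differential operators $\sf X$ and ${\sf X}'$ represent
$\bar X$ for the vertex and for its image under the exchange. For a
Killing parameter $\delta{\cal L}=0$, so
$K{\sf X}+{\sf X}'^\dagger K=0$. If the leading term of $\sf X$ has $b$
derivatives and spin $j$, that of ${\sf X}'$ therefore differs by the
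sign $-(-1)^{b+j}$. This leading term is $e_{j,\pm j}$ in flat space.
In $(A)dS_4$ it must be annihilated by $A_+$, so it is $e_{j,j}$. In
both cases $b=\ell-1\pm j$, and the sign is again $(-1)^\ell$.

Thus a single self-conjugate field has all $N_t+N_a$ vertices for even
$\ell$, and none for odd $\ell$.

\section{Comeback to gravity}

Let $\ell=2$ and consider one massive field of spin $s>0$. Then
${\cal J}_0=\{0,1\}$ and $N_t=2(2s-1)$. Also $N_a=2$ in $(A)dS_4$ and
$N_a=3$ in flat space, so the totals are $4s$ and $4s+1$. The two
abelian vertices of \cite{KhZ21,KhZ21b} therefore exhaust the list even
beyond the ansatz used there, and the number two persists for every
spin. For $s=2$ we also recover the three parity even trivially gauge
invariant vertices of \cite{KhZ21b}. For $s=3/2$ there are two, while
the exterior products of curvatures used in \cite{KhZ21} give one.

To write the abelian vertices explicitly we use vector notation, in
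which the Killing equations are
$$
D_a\xi_b=\eta_{ab},\qquad
D_a\eta_{bc}=-\kappa(g_{ab}\xi_c-g_{ac}\xi_b).
$$
Let $S_{ab}$ be the Lorentz generators acting on the indices of $Y$,
and let $\sigma=s(s+1)$. A basis of $\tilde{\cal F}$ is
\begin{align*}
B_0&=\xi^aD_aY, & B_1&=\eta^{ab}S_{ab}Y,\\
B_2&=\xi^aS_{ab}D^bY, & B_3&=\eta^{ab}S_b{}^cD_{(a}D_{c)}Y .
\end{align*}
Self-duality of $S_{ab}$ and (\ref{comm}) give
$$
S_{ab}S^b{}_c=\sigma g_{ac}+S_{ac},\qquad
D^2D_a\Psi=D_aD^2\Psi+3\kappa D_a\Psi-2\kappa M_{ab}D^b\Psi ,
$$
where $M_{ab}$ acts on the indices of an arbitrary $\Psi$. With
$G=B_1-2B_2$ and $H=B_3-\kappa\sigma B_0$ these identities lead to
\begin{equation}\label{table}
\begin{aligned}
KB_0&=\kappa G, &\qquad KB_1&=-2\kappa G,\\
KB_2&=2H+\kappa G, &\qquad KB_3&=2\kappa H+\kappa\mu G .
\end{aligned}
\end{equation}
For $\kappa\ne0$ this matrix has rank two for every mass, and its
kernel is spanned by
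\begin{equation}\label{two}
\bar X_1=B_0+\frac12B_1,\qquad
\bar X_2=B_3-\kappa B_2+\frac{\mu-\kappa}{2}B_1 .
\end{equation}
Inserting these into (\ref{vertex}) gives the two vertices for
arbitrary spin.

The first solution is the Lie derivative of $Y$, so it corresponds to
minimal coupling. In the flat limit the second is proportional to
$\eta^{ab}$ contracted with the part of $S_{ab}$ transverse to the
momentum. It describes an anomalous gravimagnetic dipole moment. Every
gravitational vertex of a massive field in $(A)dS_4$, including those
of \cite{Zin26}, is equivalent to a combination of these two and of
(\ref{tv}).

The table (\ref{table}) also checks section 5 independently. On the
span of $G$ and $H$ the matrix has trace $-2\kappa$ and determinant
$\kappa^2(1-4\nu^2)$. Its eigenvalues there are
$-\kappa[(\nu\pm1)^2-\nu^2]$, as predicted, with eigenvectors
$$
\bar X_\pm=H+\frac{\kappa}{4}(3\pm2\nu)\,G .
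$$
These give gravitational vertices for two fields of the same spin and
different masses, $\nu_1=\nu\pm1$. At $\kappa=0$ the kernel of
(\ref{table}) is spanned by $B_0$, $B_1$ and $B_3$. The third flat
vertex is thus the limit of $\bar X_\pm$, and it has no deformation to
$(A)dS_4$ with a single massive field.

\section{Conclusion}

We have classified the cubic vertices of one massless and two massive
fields in four dimensions for all spins, all non-degenerate masses and
any cosmological constant. Each vertex can be made abelian. The
multipoles $j\ge\ell$ give the trivially gauge invariant vertices
(\ref{tv}). The multipoles $j<\ell$ give the vertices (\ref{vertex}),
which exist only at the masses specified in (\ref{Na}) and (\ref{Nf}).
The two vertices found in \cite{KhZ21} for spin 3/2 correspond to the
monopole and the dipole.

The classification is local and holds at cubic order. We have not
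studied boundary conditions, nor looked for the representatives with
the fewest derivatives of the physical fields. Quartic consistency will
restrict the list. In flat space it is known to exclude the anomalous
gravimagnetic moment \cite{CHKL}. Partially massless fields, for which
$Y$ no longer generates all gauge invariant objects, require a separate
analysis.

\end{document}
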